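# Convergence bounds uniform in the timestep and in the system size for discretizations of kinetic Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider discretizations of the kinetic Langevin dynamics for systems of $N$ sites with finite range interactions. The main assumption is that the Gibbs measure satisfies a logarithmic Sobolev inequality on balls, uniformly in the boundary condition. We prove that a large class of schemes converge geometrically to their invariant measure as soon as the timestep $h$ is below a threshold independent of $N$. The rate per unit of physical time is independent of $h$ and $N$, and has the order of the logarithmic Sobolev constant. Neither convexity, weak coupling nor large friction is required. The mixing time in total variation is then $O(h^{-1}\log N)$, Poisson equations are solvable with uniform bounds, and Strang splittings have a bias $O(h^2)$ on local observables, uniformly in $N$. The convergence persists under small nongradient forces and temperature differences. The proof replaces minorization by a conditional form of local equilibrium, established through a hypocoercive estimate for conditional entropies.

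## 1 Introduction

Crystals, lattice fields and spatial posterior distributions are routinely sampled by integrating
$$
d\mathbf X_t=\mathbf V_t\,dt,\qquad d\mathbf V_t=-\nabla U(\mathbf X_t)\,dt-\gamma\mathbf V_t\,dt+\sqrt{2\gamma}\,d\mathrm B_t . \tag{1}
$$
Here $\gamma>0$ is the friction and $\mathrm B$ is a standard Brownian motion. The invariant measure is $\pi(dx\,dv)\propto e^{-U(x)-|v|^2/2}dx\,dv$.

In practice the timestep $h$ is chosen from the local stiffness of $U$, and is not reduced when the number $N$ of sites grows. The invariant measure $\pi_h$ of the scheme is then unknown and, for large $N$, typically almost singular with respect to $\pi$. The discretization acts as a nonreversible perturbation applied at every site. The question is whether it can destroy the fast relaxation of (1).

Durmus, Enfroy, Moulines and Stoltz [DEMS21] proved, for a broad class of schemes, geometric ergodicity at a rate per unit time which does not depend on $h$. Such bounds control the Poisson equations on which the error analysis of [LMS16] rests. Their proof uses a minorization condition, whose constant is at best exponentially small in the dimension.

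Dimension-free rates are known from coupling arguments in two situations. The first is that of strongly convex potentials with large friction [Mo21, LPW24]. The second is that of weakly interacting particles [BS23, SW24]. Entropy methods cover nonconvex potentials [CDMS23], but they compare the chain with $\pi$ and leave an error which grows with the dimension. Similarly, the recent accelerated bounds for Metropolized schemes [B26, O26] use timesteps which decrease polynomially with the dimension. For overdamped dynamics, the bias on a few coordinates is studied in [CCNW24, LZ25].

For reversible dynamics in continuous time, relaxation uniform in the volume is governed by a logarithmic Sobolev inequality (LSI) uniform in the boundary condition. In standard models this is equivalent to strong spatial mixing [SZ92, Y01]. The stability of fast relaxation under nonreversible perturbations is much less understood. For discrete spins it is known under space-time mixing conditions [MS91], and for attractive dynamics [CD18].

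We show that the uniform LSI is sufficient for the discretizations of (1) to be geometrically ergodic uniformly in both $h$ and $N$, for every friction. To our knowledge this is new even for convex potentials at small friction, and for anharmonic chains in dimension one. The main step is to prove that the law of a block, *given the rest of the configuration and the whole trajectory of the distant sites*, converges exponentially fast to the Gibbs conditional law. An approximate form of this property passes to the schemes, and the approximate form already implies an exact contraction.

Several ingredients are borrowed. Contraction by resampling blocks goes back to Dobrushin and Shlosman [DS85]. Entropy balances on nested sets appear in [HS81, LZ25] for marginal laws, and hierarchies of conditional entropies are used in [RW24] for static mean-field measures. The modified entropy is of Villani's type [V09]. We also use the shifts of Guillin and Wang [GW12], and weighted gradient estimates in the manner of Hairer and Mattingly [HM08].

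**Outline of the work.** Section 2 contains the assumptions and the results. Section 3 explains the argument in a simplified situation, and Section 4 gives examples. Local equilibrium is proved in Section 5, and the drift and contraction estimates in Section 6. Their consequences and two supporting lemmas are proved in the appendix.

**Notation.** The sites form a finite connected graph $\Lambda$ with $N$ vertices, graph distance $|i-j|$ and closed balls $B(i,r)$. The set of sites at distance one from $A\subset\Lambda$ is $\partial A$. A configuration is $z=(z_i)_{i\in\Lambda}$, with $z_i=(x_i,v_i)\in\mathbb R^{2q}$. We write $z_A$ for its restriction to $A$, $\nabla_i$ for the gradient in $z_i$, and $Z(j)$ for the component at $j$ of a random configuration $Z$.

The solution of (1) is $\mathbf Z_t$, with semigroup $P_t$ and generator $\mathscr L=\mathscr A+\mathscr B+\mathscr C$, where
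$$
\mathscr A=v\cdot\nabla_x,\qquad \mathscr B=-\nabla U\cdot\nabla_v,\qquad \mathscr C=\gamma(\Delta_v-v\cdot\nabla_v).
$$
The Markov kernel $\Pi_A$ resamples $z_A$ from its conditional law under $\pi$ given $z_{A^c}$. Relative entropy is denoted by $\mathrm{KL}$, and the $L^s$ norm of a random variable by $\|\cdot\|_s$.

## 2 Setting and main results

### 2.1 Structural assumptions on the potential and on the numerical schemes

The first assumption says that forces are local and Lipschitz. Any interaction of finite range on $\mathbb Z^D$ can be made nearest-neighbour by adding edges.

**A1.** There are constants $D,K\ge1$ and $(K_k)_{k\ge2}$ such that:

1. $|B(i,r)|\le K(1+r)^D$ for all $i$ and $r$;
2. $U$ is smooth, $\nabla_i\nabla_jU=0$ when $|i-j|>1$, and $|\nabla_iU(0)|\le K$;
3. the partial derivatives of $U$ of order $k\ge2$ are bounded by $K_k$.

The second assumption concerns only the Gibbs measure.

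**A2.** There is $\rho\in(0,1]$ such that, for every ball $A$ and every $z_{A^c}$, the conditional law $\nu$ of $z_A$ under $\pi$ satisfies
$$
\mathrm{KL}(f\nu\,|\,\nu)\le\frac1{2\rho}\int\frac{|\nabla f|^2}{f}\,d\nu
$$
for all smooth probability densities $f$ with respect to $\nu$.

Note that $\Lambda$ is itself a ball. We use three classical consequences of A2 [BGL14]:

- the Poincaré inequality $\operatorname{Var}_\nu f\le\rho^{-1}\nu(|\nabla f|^2)$;
- Talagrand's inequality $W_2^2(\cdot,\nu)\le2\rho^{-1}\mathrm{KL}(\cdot\,|\,\nu)$;
- Gaussian concentration for Lipschitz functions.

The size of a configuration near the site $i$ is measured by
$$
\mathcal V_i(z)=1+\sum_j\theta_{ij}|z_j|,\qquad \theta_{ij}=(1+|i-j|)^{-D-1}.
$$
With $\mathsf b(z)=(v,-\nabla U(x)-\gamma v)$, we consider schemes of the form
$$
Z_{k+1}=Z_k+h\,\mathsf b(Z_k)+\sqrt h\,(0,\sigma G_{k+1})+h\,e(Z_k,\xi_{k+1}). \tag{2}
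$$
The variables $\xi_k=(G_k,W_k)$ are independent standard Gaussian vectors. At each site, $G_k$ has $q$ components and $W_k$ has at most $K$. The matrix $\sigma$ multiplies the component at $i$ by a scalar $\sigma_i$. The Markov kernel of (2) is denoted by $R_h$. A single number $\eta\in(0,1]$ measures the departure from (1).

**A3($\eta$).** It holds $h\le\eta$ and, for every site $i$:

1. $e_i$ depends only on the $(z_j,\xi_j)$ with $|i-j|\le K$, and is $C^2$ with first and second derivatives bounded by $K$;
2. $|\sigma_i-\sqrt{2\gamma}|+|\nabla_ve_i|+\sqrt h\,|\nabla_\xi e_i|\le\eta$;
3. the mean $\bar e_i(z)=\mathbb E\,e_i(z,\xi_1)$ satisfies $|\bar e_i|+|\nabla\bar e_i|\le\eta\,\mathcal V_i$.

The usual schemes satisfy A3 with $\eta=O(h)$; see Section 4.

**Convention.** All constants may depend on $q,\gamma,D,K,(K_k)$ and $\rho$. They never depend on $\Lambda$, $h$, $\eta$, the sites, the time or the initial condition. The letters $C$ and $c$ denote such constants, whose values may change from line to line.

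### 2.2 Local equilibrium, drift and convergence uniform in the timestep and in the system size

**Local equilibrium.** The following property of (1) takes the place of a minorization condition.

**Theorem 1.** *Assume A1 and A2. There is $\lambda_0=c_*\rho$, where $c_*>0$ does not depend on $\rho$, such that the solution of (1) started from any $z$ satisfies, for all $i$ and $t\ge1$,*
$$
\mathbb E|\mathbf Z_t(i)|^2\le C+Ce^{-2\lambda_0t}\mathcal V_i(z)^2. \tag{3}
$$
*Moreover, let $r\ge1$ be an integer and let $\Xi$ be the trajectory on $[0,t]$ of the sites outside $B(i,2r)$. Let $\mathbf Z_t^*$ be obtained by applying $\Pi_{B(i,r)}$ to $\mathbf Z_t$. Then*
$$
\mathrm{KL}\big(\operatorname{Law}(\mathbf Z_t,\Xi)\,\big|\,\operatorname{Law}(\mathbf Z^*_t,\Xi)\big)\le Cr^C\big(e^{-2\lambda_0t}+e^{-cr}\big)\mathcal V_i(z)^2. \tag{4}
$$

**Lyapunov condition.** No separate confinement hypothesis is needed.

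**Theorem 2.** *Assume A1 and A2. There are $\eta_1,\lambda_1>0$ such that, under A3($\eta$) with $\eta\le\eta_1$, the chain started from any $z$ satisfies, for all $s\ge2$, $i$ and $n$,*
$$
\|\mathcal V_i(Z_n)\|_s\le C_s\big(1+e^{-\lambda_1nh}\mathcal V_i(z)\big).
$$

**Exponential convergence.** For $f\in C^1$, set
$$
[f]_p=\sup_{i,z}\frac{|\nabla_if(z)|}{\mathcal V_i(z)^p}.
$$
This seminorm is of order one for extensive observables such as the total energy. Our main result is the following.

**Theorem 3.** *Assume A1 and A2. There are $\eta_0>0$ and $p\ge2$ such that, under A3($\eta$) with $\eta\le\eta_0$, for all $f\in C^1$ and $n\ge0$,*
$$
[R_h^nf]_p\le Ce^{-\lambda_0nh/2}\,[f]_p .
$$

The order of the rate in $\rho$ cannot be improved. For $U=\rho|x|^2/2$, the diffusion (1) itself relaxes at a rate of order $\rho$.

**Theorem 4.** *In the setting of Theorem 3, after decreasing $\eta_0$ if necessary, $R_h$ has a unique invariant probability measure $\pi_h$. With $\lambda=\lambda_0/3$, the following hold for all $z$ and $n$.*

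*(a) The whole configuration converges in total variation:*
$$
\|\delta_zR_h^n-\pi_h\|_{\rm TV}\le CNe^{-\lambda nh}\sum_i\mathcal V_i(z)^{p+1}.
$$

*(b) If $\phi\in C^1$ depends only on the sites in a set $S$, and $|\nabla_i\phi|\le1$ for all $i$, then*
$$
|R_h^n\phi(z)-\pi_h(\phi)|\le Ce^{-\lambda nh}\sum_{i\in S}\mathcal V_i(z)^{p+1},\qquad |\pi_h(\phi)-\pi(\phi)|\le C|S|\,\eta .
$$

*(c) If $\phi,\psi\in C^1(\mathbb R^{2q})$ and their gradients are bounded by one, then*
$$
|\operatorname{Cov}_{\pi_h}(\phi(z_i),\psi(z_j))|\le Ce^{-c|i-j|}.
$$

From a configuration with bounded components, accuracy $\varepsilon$ in total variation is thus reached in $O(h^{-1}\log(N/\varepsilon))$ steps. Item (c) shows that these conclusions cannot hold without some assumption of spatial mixing.

Theorem 3 also controls Poisson equations. If $[\phi]_p<\infty$, then $\psi=h\sum_{k\ge0}(R_h^k\phi-\pi_h(\phi))$ satisfies
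$$
\frac{\mathrm{Id}-R_h}{h}\,\psi=\phi-\pi_h(\phi),\qquad[\psi]_p\le C[\phi]_p .
$$

Since $\eta$ need not vanish with $h$, the result extends to nonequilibrium dynamics.

**Corollary 5.** *Assume A1 and A2. Let $F_i\in C^2$ depend only on the positions in $B(i,K)$, with $F_i(0)$ and the first and second derivatives of $F_i$ bounded by $K$. Replace $-\nabla_iU$ by $-\nabla_iU+\epsilon F_i$ in (1), and replace the noise amplitude at $i$ by $\sigma_i$, where $|\sigma_i-\sqrt{2\gamma}|\le\epsilon$. There is $\epsilon_0>0$ such that, for $0\le\epsilon\le\epsilon_0$, the conclusions of Theorem 4 hold for this diffusion, with $t$ in place of $nh$ and $\epsilon$ in place of $\eta$.*

Finally, symmetric splittings keep their order of accuracy in large systems.

**Theorem 6.** *Assume A1 and A2, and let $R_h$ be one of the six Strang splittings built on $\mathscr A,\mathscr B,\mathscr C$. There is $h_0>0$ such that, for $h\le h_0$,*
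$$
|\pi_h(\phi)-\pi(\phi)|\le Ch^2
$$
*for every smooth $\phi$ which depends only on a ball $B(i,K)$ and whose derivatives of orders $1$ to $7$ are bounded by one.*

The thresholds given by the proof deteriorate at least exponentially as $\rho\to0$, and we do not try to optimize them. Fluids and singular forces are not covered, since the interaction graph is fixed and the forces are Lipschitz.

## 3 Strategy of proof of Theorem 3 in a simple case

This section is only a guide and is not used in the proofs.

Suppose that each site takes finitely many values. Suppose also that, in $n$ steps, a change of $z_i$ cannot affect the sites outside $A=B(i,r)$, where $r$ is polynomial in $T=nh$. Let $f$ vary by at most one when a single site is changed, and write
$$
f=\Pi_Af+g,\qquad \Pi_Ag=0,\qquad|g|\le|A|.
$$
The function $R_h^n\Pi_Af$ does not depend on $z_i$. If $z$ and $z'$ differ only at $i$, it follows that
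$$
|R_h^nf(z)-R_h^nf(z')|\le2|A|\sup_y\|\delta_yR_h^n-\delta_yR_h^n\Pi_A\|_{\rm TV}.
$$
We obtain a contraction as soon as the last norm is below $1/(4|A|)$ for one value of $T$. This norm does not need to tend to zero, which is why the discretization error can be tolerated.

The norm involves conditioning on all the other sites, whose joint law is far from the one given by (1). We therefore approximate the scheme by (1) only near $A$. Far from $A$, the scheme is essentially a function of the distant noises. These can be read from the trajectory $\Xi$, and this is the reason for the conditioning in (4).

Two additions are needed for continuous spins. Infinitesimal changes of $z_i$ are handled by an integration by parts, and large configurations by Theorem 2.

## 4 Examples of admissible potentials and numerical schemes

### 4.1 Potentials

Since the velocities are Gaussian, A2 only has to be checked for the positions. It holds in the following cases.

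- *Convex potentials.* If $\nabla^2U\succeq\rho I$, then A2 follows from the Bakry–Émery criterion [BGL14].
- *Weak coupling.* The criterion of Otto and Reznikoff [OR07] applies when the single-site LSI constants dominate the mixed derivatives of $U$.
- *Chains at arbitrary coupling.* Let $q=1$ and
$$U(x)=\sum_i\Big(\frac{x_i^2}2+\psi(x_i)\Big)+\frac J2\sum_i(x_{i+1}-x_i)^2,$$
where $\psi$ is smooth with compact support. Then A2 holds with $\rho$ independent of $N$, for every $J\ge0$ and for wells of any depth [MN14].

For its equivalence with decay of correlations in models on $\mathbb Z^D$, see [SZ92, Y01].

### 4.2 Numerical schemes

The Euler–Maruyama scheme corresponds to $e=0$, $\sigma_i=\sqrt{2\gamma}$ and $\eta=h$.

For the splitting $\mathscr{CBABC}$, set $a=e^{-\gamma h/2}$ and let $\xi^1,\xi^2$ be the two Gaussian inputs. It has the form (2) with $G=(a\xi^1+\xi^2)/\sqrt{1+a^2}$, $W$ the orthogonal combination, $\sigma_i^2=(1-a^4)/h$, and $e=(e^x,e^v)$ given by
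$$
\begin{aligned}
e^x&=(a-1)v+\sqrt{1-a^2}\,\xi^1-\tfrac h2\nabla U(x),\\
e^v&=\Big(\gamma-\frac{1-a^2}h\Big)v+\nabla U(x)-\frac a2\big[\nabla U(x)+\nabla U(x+hv+he^x)\big].
\end{aligned}
$$
Then $\nabla_\xi e=O(\sqrt h)$, $\nabla_ve=O(h)$ and $|\bar e_i|+|\nabla\bar e_i|\le Ch\mathcal V_i$. Hence A3($Ch$) holds, after enlarging $K$.

The same verification applies to the other first and second order splittings and to the exponential Euler scheme, all described in [DEMS21, Section 4]. In each of them the force is evaluated at points which differ from $x$ by terms of order $hv$, $h^2\nabla U$ and $h^{3/2}\xi$.

One may also add to the force a centered local noise of order one, as in stochastic gradient methods, provided that A3.1 holds. In that case $\eta=O(\sqrt h)$.

## 5 Proof of the local equilibrium estimate

### 5.1 Supporting lemmas

By A1 and the triangle inequality,
$$
\sum_j\theta_{ij}\le C,\qquad\mathcal V_j\le\theta_{ij}^{-1}\mathcal V_i,\qquad\sum_j\theta_{ij}\mathcal V_j\le C\mathcal V_i .
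$$
These bounds are used without further mention. Since $\mathcal V_i$ is convex, we also have, for every $i$,
$$
|f(z)-f(z')|\le[f]_p\max\{\mathcal V_i(z),\mathcal V_i(z')\}^p\sum_j\theta_{ij}^{-p}|z_j-z'_j|. \tag{5}
$$
We always couple (1) and (2) through $\sqrt h\,G_{k+1}=\mathrm B_{(k+1)h}-\mathrm B_{kh}$, with $(W_k)$ independent of $\mathrm B$. The next two lemmas are proved in the appendix.

**Lemma 7.** *Assume A1 and A3($\eta$). Let $\mathbf Z_0=Z_0=z$, $t=nh$ and $s\ge2$.*

*(a) $\|\mathbf Z_t(j)\|_s+\|Z_n(j)\|_s\le C_se^{Ct}\mathcal V_j(z)$. The bound on $\mathbf Z_t$ holds for all real $t\ge0$.*

*(b) There is a constant $C_0$ such that $|\nabla_iZ_n(j)|\le e^{C_0t-|i-j|}$, where the derivative is with respect to the initial condition.*

*(c) Let $Z'$ be obtained by replacing the noises at the sites of a set $A$ by independent copies. Then $\|Z_n(j)-Z'_n(j)\|_s\le C_se^{Ct}\sum_{l\in A}e^{-|j-l|}$.*

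*(d) $\|Z_n(j)-\mathbf Z_t(j)\|_s\le C_se^{Ct}\eta\,\mathcal V_j(z)$.*

**Lemma 8.** *Assume A1 and A2. Let $A=B(i,r)$ and $s,p\ge2$.*

*(a) $\Pi_A|z_A|^s\le C_s(|A|+|z_{\partial A}|^2)^{s/2}$.*

*(b) If $r\ge1$, then $\Pi_A\mathcal V_j^s\le C_sr^{C_s}\mathcal V_j^s$ for every $j$.*

*(c) If $r\ge1$ and $[f]_p\le1$, then $[\Pi_Af]_p\le C_pr^{C_p}$ and $|f-\Pi_Af|\le C_pr^{C_p}\mathcal V_i^{p+1}$.*

We also use the following consequence of Girsanov's theorem, as in [GW12]. Let $\alpha$ be a smooth deterministic path of positions, and set
$$
u^\alpha=\frac{\ddot\alpha+\gamma\dot\alpha+\nabla U(\mathbf X+\alpha)-\nabla U(\mathbf X)}{\sqrt{2\gamma}},\qquad
\mathcal D_\alpha=\exp\Big(-\int_0^tu^\alpha\cdot d\mathrm B-\frac12\int_0^t|u^\alpha|^2\Big). \tag{6}
$$
The process $u^\alpha$ is bounded. Under $\mathcal D_\alpha\,d\mathbb P$, the process $\mathbf Z+(\alpha,\dot\alpha)$ solves (1) on $[0,t]$.

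### 5.2 Evolution of conditional entropies

Let $\mathcal C$ be the set of smooth functions which are bounded below by a positive constant, and which are bounded together with all their derivatives. Densities with respect to $\pi$ evolve according to
$$
\partial_tf=\mathscr L^*f,\qquad\mathscr L^*=-\mathscr A-\mathscr B+\mathscr C .
$$
This evolution preserves $\mathcal C$, locally uniformly in time. Indeed, it is conjugate to $P_t$ by reversal of the velocities, and the stochastic flow of (1) has bounded derivatives of all orders. This justifies the differentiations and integrations by parts below.

For $f\in\mathcal C$, not necessarily normalized, define
$$
H_A=\int f\log\frac f{\Pi_Af}\,d\pi,\qquad
I_A=\sum_{j\in A}\int\frac{|\nabla_{v_j}f|^2}f\,d\pi,\qquad
J_A=\sum_{j\in A}\int\frac{|\nabla_{x_j}f+\nabla_{v_j}f|^2}f\,d\pi .
$$
When $A$ is a ball, A2 gives
$$
H_A\le2\rho^{-1}(I_A+J_A). \tag{7}
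$$

**Lemma 9.** *There are $\kappa,c_*>0$, independent of $\rho$, with the following property. Set $\lambda_0=c_*\rho$ and $E_A=H_A+\kappa J_A$. For every ball $A$ and every solution of $\partial_tf=\mathscr L^*f$ in $\mathcal C$,*
$$
\frac{d}{dt}E_A\le-2\lambda_0E_A-\frac\gamma4I_A+CI_{\partial A}.
$$

*Proof.* Let $L$ be a bound on the operator norm of $\nabla^2U$. By A1, it can be chosen independent of $\Lambda$.

*The entropy.* Set $\bar f=\Pi_Af$. We have $\frac d{dt}\int f\log f\,d\pi=-\gamma I_\Lambda$. Next, $\int(f/\bar f)\,\partial_t\bar f\,d\pi=\int\partial_t\bar f\,d\pi=0$ and $\int\mathscr L\bar f\,d\pi=0$. Therefore
$$
\frac d{dt}\int f\log\bar f\,d\pi=\int f\,\mathscr L\log\bar f\,d\pi
=\int(f-\bar f)\frac{\mathscr L\bar f}{\bar f}\,d\pi-\gamma I_{A^c}(\bar f).
$$
A function of $z_{A^c}$ has zero integral against $(f-\bar f)\,d\pi$. The only terms of $\mathscr L\bar f$ which depend on $z_A$ are $-\nabla_jU\cdot\nabla_{v_j}\bar f$ with $j\in\partial A$. Moreover, $\nabla_{v_j}\bar f=\Pi_A\nabla_{v_j}f$ for $j\notin A$, so that $I_{\{j\}}(\bar f)\le I_{\{j\}}(f)$ by the Cauchy–Schwarz inequality. Hence
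$$
\frac d{dt}H_A\le-\gamma I_A+\int(f-\bar f)\sum_{j\in\partial A}\nabla_jU\cdot\nabla_{v_j}\log\bar f\,d\pi .
$$
For fixed $z_{A^c}$, the sum is a Lipschitz function of $z_A$, with constant $L\big(\sum_{j\in\partial A}|\nabla_{v_j}\log\bar f|^2\big)^{1/2}$. Apply Talagrand's inequality to the conditional density $f/\bar f$. Then integrate against $\bar f\,d\pi$ and use the Cauchy–Schwarz inequality. This gives
$$
\frac d{dt}H_A\le-\gamma I_A+L\sqrt{2\rho^{-1}H_AI_{\partial A}} . \tag{8}
$$

*The Fisher information.* The function $g_j=\nabla_{x_j}f+\nabla_{v_j}f$ satisfies
$$
\partial_tg_j=\mathscr L^*g_j-g_j+w_j,\qquad w_j=(1-\gamma)\nabla_{v_j}f+\sum_l\nabla_j\nabla_lU\,\nabla_{v_l}f .
$$
We have the identity
$$
\frac{2g_j\cdot\mathscr L^*g_j}f-\frac{|g_j|^2}{f^2}\mathscr L^*f=\mathscr L^*\frac{|g_j|^2}f-2\gamma f\Big|\nabla_v\frac{g_j}f\Big|^2 ,
$$
whose right-hand side has a nonpositive integral. Summing over $j\in A$, we obtain
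$$
\frac d{dt}J_A\le-J_A+\sum_{j\in A}\int\frac{|w_j|^2}f\,d\pi\le-J_A+(1+\gamma+L)^2(I_A+I_{\partial A}). \tag{9}
$$

*Conclusion.* Take $\kappa=\gamma/(2(1+\gamma+L)^2)$. By (8), (9) and Young's inequality,
$$
\frac d{dt}E_A\le-\frac\gamma2I_A-\kappa J_A+\lambda_0H_A+CI_{\partial A}.
$$
By (7), $3\lambda_0H_A+2\lambda_0\kappa J_A\le\frac\gamma4I_A+\kappa J_A$ when $c_*$ is small enough. ∎

The boundary term in Lemma 9 is itself part of the dissipation in the next larger ball. It will be absorbed by the following summation by parts. For nonnegative numbers $a_\ell$ and $\beta\in(0,1)$,
$$
\sum_{\ell=r}^{r'-1}\beta^{\ell-r}(a_{\ell+1}-a_\ell)\le(\beta^{-1}-1)\sum_{\ell=r}^{r'-1}\beta^{\ell-r}a_\ell+\beta^{r'-r-1}a_{r'} . \tag{10}
$$
The last term is absent if $r'=\infty$ and the sequence is bounded.

### 5.3 Observation of the distant sites

Start (1) from a law $\mu_0$ whose density with respect to $\pi$ belongs to $\mathcal C$. Fix a set $Q\subset\Lambda$ and finitely many times $t_1<\dots<t_k$. Let $(\chi_y)$ be a finite family of functions in $\mathcal C$ which depend only on $z_{Q^c}$ and sum to one.

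Conditionally on the path, draw independent observations $Y_l$, with $\mathbb P(Y_l=y\mid\mathbf Z)=\chi_y(\mathbf Z_{t_l})$. Let $\mathbf Y_t$ be the list of observations made up to time $t$, and write
$$
\mathbb P(\mathbf Z_t\in dz,\ \mathbf Y_t=\mathbf y)=f_t^{\mathbf y}(z)\,\pi(dz).
$$
From now on, $H_A(t)$, $I_A(t)$, $J_A(t)$ and $E_A(t)$ denote the sums over $\mathbf y$ of the corresponding functionals of $f_t^{\mathbf y}$.

Between observation times, each $f_t^{\mathbf y}$ is a solution in $\mathcal C$, so Lemma 9 applies to these sums. At an observation time, $f^{\mathbf y}$ is replaced by the family $(f^{\mathbf y}\chi_y)_y$. For $A\subset Q$, this leaves the four sums unchanged, because $\chi_y$ does not depend on $z_A$.

**Lemma 10.** *For $A\subset Q$ and $t\ge1$, whatever the observations,*
$$
I_A(t)+J_A(t)\le C\sum_{j\in A\cup\partial A}\big(1+\mathbb E|\mathbf Z_t(j)|^2\big).
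$$

*Proof.* Let $\zeta$ be a unit vector supported at a site $j\in A$. Choose $\alpha$ supported at $j$, vanishing before time $t-1$, with $(\alpha,\dot\alpha)(t)=\zeta$ and with two derivatives bounded by $C$.

The shift by $\varepsilon\alpha$ does not change the trajectory outside $Q$. Using (6) and differentiating at $\varepsilon=0$, we obtain, for every test function $\phi$,
$$
\mathbb E\big[\partial_\zeta\phi(\mathbf Z_t)1_{\mathbf Y_t=\mathbf y}\big]=\mathbb E\big[\phi(\mathbf Z_t)1_{\mathbf Y_t=\mathbf y}\,M\big],\qquad
M=\int_{t-1}^t\frac{\ddot\alpha+\gamma\dot\alpha+\nabla^2U(\mathbf X)\alpha}{\sqrt{2\gamma}}\cdot d\mathrm B .
$$
Consequently
$$
\partial_\zeta\log f_t^{\mathbf y}(z)=\zeta\cdot(\nabla U(x),v)-\mathbb E[M\mid\mathbf Z_t=z,\mathbf Y_t=\mathbf y].
$$
Since $\mathbb EM^2\le C$, the claim follows from A1. ∎

### 5.4 Proof of Theorem 1

Write $H_\ell,I_\ell,J_\ell,E_\ell$ for the functionals of the ball $B(i,\ell)$. We first keep the initial law $\mu_0$ of Section 5.3, and set $m_i=\mu_0(\mathcal V_i^2)$. The number $\beta<1$ is chosen close enough to one for the absorptions below.

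*Moments.* Take $Q=\Lambda$ and no observations. Since $I_{\partial B(i,\ell)}=I_{\ell+1}-I_\ell$, Lemma 9 and (10) give
$$
\frac d{dt}\sum_{\ell\ge0}\beta^\ell E_\ell\le-2\lambda_0\sum_{\ell\ge0}\beta^\ell E_\ell .
$$
At time $1$ the sum is at most $Cm_i$, by (7), Lemma 10 and Lemma 7(a).

Let $M_\ell=\sum_{j\in B(i,\ell)}\mathbb E|\mathbf Z_t(j)|^2$. Talagrand's inequality for the conditional laws and Lemma 8(a) yield
$$
M_\ell\le C\big(|B(i,\ell)|+M_{\ell+1}-M_\ell+H_\ell(t)\big).
$$
Multiply by $\beta^\ell$, sum over $\ell$, and absorb the differences by (10). We find
$$
\mathbb E|\mathbf Z_t(i)|^2\le\sum_{\ell\ge0}\beta^\ell M_\ell\le C+Ce^{-2\lambda_0t}m_i,\qquad t\ge1. \tag{11}
$$

*Conditional entropy.* Now take $Q=B(i,2r)$ with arbitrary observations, and set $\mathcal E=\sum_{\ell=r}^{2r-1}\beta^{\ell-r}E_\ell$. This function of time has no jumps. By Lemma 9 and (10),
$$
\mathcal E'\le-2\lambda_0\mathcal E+C\beta^{r}I_{2r}
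$$
between observation times. By (7), Lemma 10 and (11), both $\mathcal E(1)$ and $\sup_{t\ge1}I_{2r}(t)$ are at most $Cr^Cm_i$. Therefore
$$
\mathrm{KL}\big(\operatorname{Law}(\mathbf Z_t,\mathbf Y_t)\,\big|\,\operatorname{Law}(\mathbf Z_t^*,\mathbf Y_t)\big)=H_r(t)\le Cr^C\big(e^{-2\lambda_0t}+\beta^r\big)m_i . \tag{12}
$$

*Passage to the limit.* Let $\mu_0$ be a mixture of a narrow smooth bump at $z$ and of $\pi$, the latter with a small weight. Then $\mu_0\to\delta_z$ and $m_i\to\mathcal V_i(z)^2$ as the width and the weight tend to zero.

Take for $(\chi_y)$ a fine smooth partition of unity, constant outside a large ball and indexed by a point of each cell, and mix it slightly with the uniform distribution on the indices. Then $Y_l$ converges in probability to the restriction of $\mathbf Z_{t_l}$ to $Q^c$.

The kernel $\Pi_{B(i,r)}$ is Feller, and relative entropy is jointly lower semicontinuous. Hence (11) gives (3), and (12) gives (4) with $\Xi$ restricted to the times $t_1,\dots,t_k$. Relative entropy on path space is the supremum over such restrictions, which proves (4). ∎

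## 6 Proof of Theorems 2 and 3

### 6.1 Proof of Theorem 2

Let $t=nh\ge1$. By (3) and Lemma 7(d) with $s=2$,
$$
|\mathbb EZ_n(j)|\le C+C(e^{-\lambda_0t}+e^{Ct}\eta)\mathcal V_j(z).
$$
By Lemma 7(c) with $A=\Lambda$, we have $\|Z_n(j)-\mathbb EZ_n(j)\|_s\le C_se^{Ct}$. Summing with the weights $\theta_{ij}$ gives
$$
\|\mathcal V_i(Z_n)\|_s\le C_se^{Ct}+C(e^{-\lambda_0t}+e^{Ct}\eta)\mathcal V_i(z).
$$
The coefficient of $\mathcal V_i(z)$ does not depend on $s$. Choose first $t_*$, and then $\eta_1$, so that this coefficient is at most $1/2$ for $t\in[t_*,t_*+1]$. Iterate with $n=\lceil t_*/h\rceil$, and use Lemma 7(a) for the remaining steps. This proves the theorem with $\lambda_1=(\log2)/(t_*+1)$. ∎

From now on we assume $\eta\le\min(\eta_1,\sqrt\gamma)$, and we fix
$$
a=\min(\lambda_0/8,\lambda_1),\qquad p=2+(C_0+\lambda_0)/a .
$$
The chain rule, Lemma 7(b) and Theorem 2 give the rough bound
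$$
|\nabla_iR_h^nf(z)|\le Ce^{C_0nh}\big(1+e^{-\lambda_1nh}\mathcal V_i(z)\big)^p[f]_p . \tag{13}
$$
If $f$ does not depend on the sites in $B(i,r)$, the same computation gives (13) with an additional factor $e^{-r/2}$.

### 6.2 Local equilibrium for the numerical schemes

**Proposition 11.** *There is a constant $C_1$ with the following property. Let $T=nh\ge1$, $r=\lceil T^2\rceil$ and $A=B(i,r)$, and assume $\eta\le e^{-C_1T}$. If $[f]_p\le1$, then $g=f-\Pi_Af$ satisfies*
$$
|R_h^ng(z)|\le CT^Ce^{-\lambda_0T}\,\mathcal V_i(z)^{p+2}.
$$

*Proof.* Let $Z'$ be the scheme in which the noises in $B(i,2r+1)$ are replaced by independent copies. Define a hybrid configuration by
$$
Z^\sharp(j)=\begin{cases}\mathbf Z_T(j),&j\in B(i,3r+1),\\ Z'_n(j),&\text{otherwise.}\end{cases}
$$

*The hybrid is close to the scheme.* Use Lemma 7(d) inside $B(i,3r+1)$ and Lemma 7(c) outside. If $C_1$ is large enough, we get
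$$
\Big\|\sum_j\theta_{ij}^{-p}|Z_n(j)-Z^\sharp(j)|\Big\|_s\le C_sr^Ce^{CT}(\eta+e^{-r})\mathcal V_i(z)\le C_sT^Ce^{-\lambda_0T}\mathcal V_i(z).
$$
Together with Theorem 2, this implies $\|\mathcal V_i(Z^\sharp)\|_s\le C_s\mathcal V_i(z)$. By Lemma 8(c), $[g]_p\le Cr^C$, so (5) gives
$$
\mathbb E|g(Z_n)-g(Z^\sharp)|\le CT^Ce^{-\lambda_0T}\mathcal V_i(z)^{p+1}. \tag{14}
$$

*The hybrid is in local equilibrium.* Let $\Xi$ be the trajectory of $\mathbf Z$ outside $B(i,2r)$. By (1), it determines the Brownian motions at the sites outside $B(i,2r+1)$. We can therefore write
$$
g(Z^\sharp)=F(\mathbf Z_T,\Xi,\omega),
$$
where $\omega$ collects the variables $W_k$ and the independent copies, and is independent of $\mathrm B$.

The configurations $Z^\sharp$ and $\mathbf Z_T$ agree on $A\cup\partial A$. Replacing $\mathbf Z_T$ by $\mathbf Z_T^*$ thus amounts to applying $\Pi_A$ to $Z^\sharp$, and
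$$
\mathbb EF(\mathbf Z_T^*,\Xi,\omega)=\mathbb E\,\Pi_Ag(Z^\sharp)=0 .
$$
By Lemma 8(b,c), both $F(\mathbf Z_T,\Xi,\omega)$ and $F(\mathbf Z_T^*,\Xi,\omega)$ have $L^2$ norm at most $Cr^C\mathcal V_i(z)^{p+1}$.

For probability measures $\mu$ and $\nu$, one has $\int(\sqrt{d\mu}-\sqrt{d\nu})^2\le\mathrm{KL}(\mu|\nu)$. By the Cauchy–Schwarz inequality,
$$
|\mu(F)-\nu(F)|\le\mathrm{KL}(\mu|\nu)^{1/2}\big(\mu(F^2)^{1/2}+\nu(F^2)^{1/2}\big).
$$
With (4), this gives $|\mathbb Eg(Z^\sharp)|\le CT^Ce^{-\lambda_0T}\mathcal V_i(z)^{p+2}$. We conclude with (14). ∎

### 6.3 Integration by parts at one site

**Lemma 12.** *Let $m=\lceil1/h\rceil$. If $[\phi]_p<\infty$, then*
$$
|\nabla_iR_h^m\phi(z)|\le C\big(R_h^m\phi^2(z)\big)^{1/2}+C\sqrt\eta\,[\phi]_p\,\mathcal V_i(z)^{p+1}.
$$

*Proof.* Let $\zeta$ be a unit vector supported at $i$. Choose a path $\alpha$ supported at $i$, with $(\alpha,\dot\alpha)(0)=\zeta$, vanishing after time $1$, and with three derivatives bounded by $C$. Set
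$$
y_k=(\alpha,\dot\alpha)(kh),\qquad u_k=\sigma^{-1}\big(\ddot\alpha(kh)+\gamma\dot\alpha(kh)+\nabla^2U(X_k)\alpha(kh)\big),
$$
where $X_k$ is the position of $Z_k$. The vectors $u_k$ are bounded and supported in $B(i,1)$. By Taylor's formula,
$$
y_{k+1}=y_k+h\nabla\mathsf b(Z_k)y_k+h(0,\sigma u_k)+O(h^2).
$$
Define
$$
\delta_k=\partial_\zeta Z_k+\sqrt h\sum_{l<k}(u_l\cdot\nabla_{G_{l+1}})Z_k-y_k .
$$
Then $\delta_0=0$. Differentiating (2) and using A3.2, we obtain
$$
\delta_{k+1}=\delta_k+h\big(\nabla\mathsf b+\nabla_ze\big)\delta_k+h\,\nabla_ze(Z_k,\xi_{k+1})\,y_k+O(h\eta),
$$
where the last two terms are supported in $B(i,K+1)$.

Write $\nabla_ze=\nabla\bar e+(\nabla_ze-\nabla\bar e)$ and sum over at most $m$ steps. The first part contributes at most $C\eta\mathcal V_i(z)$ in $L^2$, by A3.3. The second part is a martingale with increments bounded by $Ch$, so it contributes at most $C\sqrt h$. The Gronwall estimate (15) of the appendix gives
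$$
\|\delta_m(j)\|_2\le C\sqrt\eta\,\mathcal V_i(z)e^{-|i-j|}.
$$

Now $y_m=0$, and $u_l$ does not depend on $G_{l+1}$. Gaussian integration by parts yields
$$
\partial_\zeta R_h^m\phi(z)=\mathbb E[\nabla\phi(Z_m)\cdot\delta_m]-\mathbb E\Big[\phi(Z_m)\sqrt h\sum_{l<m}u_l\cdot G_{l+1}\Big].
$$
The martingale in the last term is bounded in $L^2$. The result follows from the Cauchy–Schwarz inequality and Theorem 2. ∎

### 6.4 Proof of Theorem 3

Let $T_0\ge1$, $n=\lceil T_0/h\rceil$, $T=nh$ and $[f]_p\le1$. Assume $\eta\le e^{-C_1(T_0+1)}$. We bound $\nabla_iR_h^{m+n}f(z)$ in two cases.

*Case $\mathcal V_i(z)\ge e^{aT}$.* By (13) and the choice of $a$ and $p$,
$$
|\nabla_iR_h^{m+n}f(z)|\le Ce^{(C_0-ap)T}\mathcal V_i(z)^p\le Ce^{-\lambda_0T}\mathcal V_i(z)^p .
$$

*Case $\mathcal V_i(z)\le e^{aT}$.* Write $f=\Pi_Af+g$ as in Proposition 11. The function $\Pi_Af$ does not depend on $z_A$. By the remark after (13) and Lemma 8(c),
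$$
|\nabla_iR_h^{m+n}\Pi_Af(z)|\le CT^Ce^{C_0T-T^2/2}\mathcal V_i(z)^p .
$$
Next apply Lemma 12 to $\phi=R_h^ng$. Proposition 11 bounds $\phi$, and (13) gives $[\phi]_p\le CT^Ce^{C_0T}$. Hence
$$
|\nabla_iR_h^{m+n}g(z)|\le CT^C\big(e^{-\lambda_0T}+\sqrt\eta\,e^{C_0T}\big)\mathcal V_i(z)^{p+2}.
$$
In the present case, $\mathcal V_i(z)^2\le e^{\lambda_0T/4}$.

Combining the two cases,
$$
[R_h^{m+n}f]_p\le CT^Ce^{-3\lambda_0T/4}+C\sqrt\eta\,e^{CT}.
$$
We have $T_0\le T\le T_0+1$ and $(m+n)h\le T+2$. Choose first $T_0$ large, and then $\eta_0$ small, so that the right-hand side is at most $e^{-\lambda_0(m+n)h/2}$. Iterating, and using (13) for the remaining steps, proves the theorem. ∎

## A Postponed proofs

### A.1 Proof of Lemma 7

Suppose that nonnegative functions $a_j$ satisfy, for $u\le t$,
$$
a_j(u)\le b_j+C\int_0^u\sum_{|l-j|\le K}a_l ,
$$
or the analogous inequality with Riemann sums. Multiply by $e^{-|i-j|}$, sum over $j$ and apply Gronwall's lemma. This gives
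$$
a_i(t)\le e^{Ct}\sum_je^{-|i-j|}b_j . \tag{15}
$$
The maps $\mathsf b$ and $e$ are Lipschitz and of finite range. Items (a), (b) and (c) therefore follow from (15), applied to $L^s$ norms or to the derivatives, with
$$
b_j=|z_j|+C_s(1+t),\qquad b_j=1_{j=i},\qquad b_j=C_s(1+t)1_{\operatorname{dist}(j,A)\le K},
$$
respectively.

For (d), the source terms are
$$
h\sum_k\bar e(Z_k),\quad h\sum_k(e-\bar e)(Z_k,\xi_{k+1}),\quad(0,(\sigma-\sqrt{2\gamma})\mathrm B_t),\quad\sum_k\int_{kh}^{(k+1)h}\big(\mathsf b(\mathbf Z_u)-\mathsf b(\mathbf Z_{kh})\big)du .
$$
At the site $j$, each has $L^s$ norm at most $C_se^{Ct}\eta\mathcal V_j(z)$:

- For the first and third terms, this follows from A3 and (a).
- The second is a martingale whose increments have norm at most $C_s\sqrt h\,\eta$, and Burkholder's inequality applies.
- In the fourth, the integrand is a fixed linear function of $\mathrm B_u-\mathrm B_{kh}$ plus a remainder of norm at most $C_se^{Ct}h\mathcal V_j(z)$. The linear parts add up to a centered Gaussian variable with variance at most $Cth^2$.

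We conclude with (15). ∎

### A.2 Proof of Lemma 8

(a) Let $\nu$ be the conditional law on $A$. By A1, the Fisher information of the standard Gaussian law with respect to $\nu$ is at most $C(|A|+|z_{\partial A}|^2)$. By A2 and Talagrand's inequality, their squared Wasserstein distance satisfies the same bound. This proves (a) for $s=2$. Concentration of the Lipschitz function $|z_A|$ gives the other moments.

(b) For fixed $j$, the weights $\theta_{jl}$ with $l\in A\cup\partial A$ are comparable up to a factor $Cr^C$. Hence (b) follows from (a).

(c) The bound on $f-\Pi_Af$ follows from (5), (a) and (b). For $j\notin A$,
$$
\nabla_j\Pi_Af=\Pi_A\nabla_jf-\operatorname{Cov}_\nu(f,\nabla_jU).
$$
The covariance vanishes unless $j\in\partial A$. In that case the Poincaré inequality bounds it by $C(\sum_{l\in A}\Pi_A|\nabla_lf|^2)^{1/2}$. We conclude with (b). ∎

### A.3 Proof of Theorem 4

The kernel $R_h$ is Feller, so Theorem 2 provides an invariant probability measure. Let $\mu$ be any such measure and $M>0$. Theorem 2 and dominated convergence give
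$$
\mu(\mathcal V_i^s\wedge M)=\lim_n\mu R_h^n(\mathcal V_i^s\wedge M)\le C_s .
$$
Hence $\mu(\mathcal V_i^s)\le C_s$, and uniqueness follows from Theorem 3. In the same way, (3) and concentration give $\pi(\mathcal V_i^s)\le C_s$.

*Proof of (a).* We first need a regularization estimate. As in [DEMS21], we view the scheme over a short time as a perturbation of a Gaussian process.

Let $\tau=n_0h\in[\tau_0,2\tau_0]$ with $\tau_0$ small. Shift $G_{k+1}$ by $\sqrt h\,\sigma^{-1}(a_0+a_1kh/\tau)$ for $k<n_0$. Let $M$ be the derivative of $Z_{n_0}$ with respect to $\mathbf a=(a_0,a_1)\in\mathbb R^{2qN}$. By A3, the corresponding tangent vectors $(y_k,w_k)$ satisfy, in Euclidean norm,
$$
\begin{aligned}
y_{k+1}&=y_k+hw_k+h\,O(|y_k|+\eta|w_k|+\eta|\mathbf a|),\\
w_{k+1}&=w_k+h(a_0+a_1kh/\tau)+h\,O(|y_k|+|w_k|+\eta|\mathbf a|).
\end{aligned}
$$
It follows that
$$
\Big(\frac{y_{n_0}}{\tau^2},\frac{w_{n_0}}\tau\Big)=\Big(\frac{a_0}2+\frac{a_1}6,\ a_0+\frac{a_1}2\Big)+O\Big(\tau+\frac\eta\tau\Big)|\mathbf a| .
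$$
Choosing $\tau_0$ and then $\eta_0$ small, we obtain $\|M^{-1}\|\le C$.

By A1 and A3.1, the first and second derivatives of $Z_{n_0}$ in $(z,\mathbf a)$ are bounded in operator norm. For a unit vector $\zeta$, the field $M^{-1}\partial_\zeta Z_{n_0}$ is therefore bounded, and its divergence in $\mathbf a$ is at most $CN$. For smooth $\phi$ with $|\phi|\le1$, integrate by parts in
$$
\partial_\zeta R_h^{n_0}\phi=\mathbb E\big[\nabla_{\mathbf a}(\phi(Z_{n_0}))\cdot M^{-1}\partial_\zeta Z_{n_0}\big].
$$
This gives $[R_h^{n_0}\phi]_p\le CN$. By Theorem 3, for $n\ge n_0$,
$$
\|\delta_zR_h^n-\delta_{z'}R_h^n\|_{\rm TV}\le CNe^{-\lambda nh}\sum_i\big(\mathcal V_i(z)+\mathcal V_i(z')\big)^{p+1}. \tag{16}
$$
The bound is trivial for $n<n_0$. Integrating in $z'$ against $\pi_h$ proves (a).

*Proof of (b).* Let $t=nh$. By Theorem 3, $|\nabla_jR_h^n\phi|\le Ce^{-\lambda_0t/2}\mathcal V_j^p$. By Lemma 7(b), it is also at most $\sum_{i\in S}e^{C_0t-|i-j|}$. A geometric mean with a small weight on the second bound gives
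$$
|\nabla_jR_h^n\phi|\le Ce^{-\lambda t}\sum_{i\in S}e^{-c|i-j|}\mathcal V_i^p . \tag{17}
$$
Hence
$$
|R_h^n\phi(z)-R_h^n\phi(z')|\le Ce^{-\lambda t}\sum_{i\in S}\big(\mathcal V_i(z)+\mathcal V_i(z')\big)^p\sum_j\theta_{ij}|z_j-z'_j| . \tag{18}
$$
Integrating in $z'$ proves the first claim.

For the second, start (1) and (2) from the same point, distributed according to $\pi$, and let $m=\lceil1/h\rceil$. By (18) and Lemma 7(d),
$$
|\pi R_h^{m+n}\phi-\pi R_h^n\phi|=\big|\mathbb E[R_h^n\phi(Z_m)-R_h^n\phi(\mathbf Z_{mh})]\big|\le C|S|\,\eta\,e^{-\lambda nh}.
$$
It remains to sum over $n\in m\mathbb N$.

*Proof of (c).* Start from $z=0$ and set $\ell=|i-j|$, which we may assume positive. By (b), the covariance under $\pi_h$ differs from that of $\phi(Z_n(i))$ and $\psi(Z_n(j))$ by at most $Ce^{-\lambda t}$.

In the first variable, replace the noises outside $B(i,\ell/3)$ by independent copies. In the second, replace those outside $B(j,\ell/3)$ by other copies. The two variables become independent, and by Lemma 7(c) the error is at most $Ce^{Ct-\ell/6}$. Take $t$ to be a small multiple of $\ell$. ∎

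### A.4 Proof of Corollary 5

The Euler–Maruyama scheme for the perturbed diffusion satisfies A3 with $\eta=C(\epsilon+h)$. Let $h\to0$ with $\Lambda$ fixed. The bound of Theorem 2 and the bounds (16), (17) and (18) pass to the limit. So do items (c) and (d) of Lemma 7. The deductions of Section A.3 then apply without change. ∎

### A.5 Proof of Theorem 6

We follow the telescoping argument of Talay and Tubaro [TT90], in norms which account for locality. Let $\|\psi\|_{k,b,s}$ be the smallest constant such that
$$
|\nabla_{j_1}\cdots\nabla_{j_l}\psi|\le\|\psi\|_{k,b,s}\,\big(1+\max_u|i-j_u|\big)^{-b}\,\mathcal V_i^s
$$
for all $0\le l\le k$ and all sites $j_1,\dots,j_l$. The spatial factor is omitted when $l=0$.

Set $\psi_t=P_t\phi-\pi(\phi)$. We claim that, for every $b$,
$$
\|\psi_t\|_{6,b,p+1}\le C_be^{-\lambda t}. \tag{19}
$$
By Section A.4 with $\epsilon=0$, we have $|\psi_t|\le Ce^{-\lambda t}\mathcal V_i^{p+1}$, and $\psi_t$ satisfies (17).

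We next show that all partial derivatives of $\psi_t$ of order at most $7$ are bounded by $Ce^{-\lambda t}\mathcal V_i^{p+1}$. For $t\le1$, this holds because the derivatives of the flow are bounded in operator norm. For $t\ge1$, let $\zeta$ be supported on at most seven sites. Let $\alpha$ depend linearly on $\zeta$, be supported on the same sites, vanish after time $1$, and satisfy $(\alpha,\dot\alpha)(0)=\zeta$. By (6),
$$
\psi_t(z+\zeta)=\mathbb E_z[\psi_{t-1}(\mathbf Z_1)\,\mathcal D_\alpha].
$$
By A1, the derivatives of $\mathcal D_\alpha$ at $\zeta=0$ are bounded in $L^2$, which gives the bound.

Now let $j_1$ be the farthest from $i$ among $j_1,\dots,j_l$, where $l\le6$. Consider $\zeta\mapsto\nabla_{j_1}\psi_t(z+\zeta)$ on the unit ball of the coordinates at these sites. Its supremum is bounded by (17), and its $C^6$ norm by the previous paragraph. The interpolation inequality $\|\cdot\|_{C^5}\le C\|\cdot\|_{C^0}^{1/6}\|\cdot\|_{C^6}^{5/6}$ yields the factor $e^{-c|i-j_1|/6}$. This proves (19).

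Let $\mathscr X$ be one of $\mathscr A,\mathscr B,\mathscr C$. Its coefficients at the site $j$ are bounded by $C\theta_{ij}^{-1}\mathcal V_i$, and their derivatives are bounded and of finite range. Its flow is explicit and of finite range. By the Leibniz rule and the chain rule,
$$
\|\mathscr X\psi\|_{k,b,s+1}\le C\|\psi\|_{k+2,b+2D+2,s},\qquad\sup_{0\le u\le1}\|e^{u\mathscr X}\psi\|_{k,b,s}\le C\|\psi\|_{k,b,s}.
$$

The kernel $R_h$ is a symmetric product of five such semigroups, so its first two derivatives at $h=0$ are $\mathscr L$ and $\mathscr L^2$. Its third derivative is a finite sum of such products with three generators inserted. Taylor's formula for $R_h\psi_t$ and for $\psi_{t+h}$, together with (19), gives
$$
|R_h\psi_t-\psi_{t+h}|\le Ch^3e^{-\lambda t}\mathcal V_i^{p+4}.
$$
Since $\pi_h$ is invariant and $\pi_h(\mathcal V_i^{p+4})\le C$,
$$
|\pi_h(\phi)-\pi(\phi)|=\Big|\sum_{k\ge0}\pi_h\big(R_h\psi_{kh}-\psi_{(k+1)h}\big)\Big|\le Ch^2 . \qquad∎
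$$
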